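\documentclass[11pt]{article}

\usepackage[a4paper,total={150mm,237mm},left=30mm,top=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sphere}[1]{\mathbb{S}^{#1}}
\newcommand{\SOn}[1]{\operatorname{SO}(#1)}
\newcommand{\On}[1]{\operatorname{O}(#1)}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the monotone Hadwiger theorem\\ for convex cones}
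\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lotz and Fu recently showed that a rotation-invariant valuation on the
closed convex cones in $\R^d$, $d\ge2$, is monotone exactly when it is a
combination of the conic intrinsic volumes whose coefficients do not
decrease. We prove this by one short induction on the dimension. The
cylinder $C+\R x$ over a polyhedral cone $C$ consists of $C$ and one
pyramid over each facet. For the difference of two monotone invariant
valuations that agree on subspaces, the pyramids contribute nothing on
average, by the coning argument of Wang and Wu. Adding a random line
therefore preserves the expected value, and $d$ random lines fill the
space. The proof needs no signed decomposition, no triangulation and no
scissors congruence between mirror images. It also gives the
classification on pointed cones conjectured by McMullen.
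\end{abstract}

\section{Introduction}\label{sec:introduction}

By Hadwiger's theorem, the intrinsic volumes span the continuous
valuations on Euclidean convex bodies that are invariant under rigid
motions. McMullen asked for the corresponding statement on the sphere, or
equivalently for convex cones, under either of two hypotheses: continuity
or monotonicity~\cite[Problem~49]{GS79}. Both questions were answered in
2026, the first by Knoerr~\cite{Kno26} and by Wang and Wu~\cite{WW26}, the
second by Lotz~\cite{Lot26a} and by Fu~\cite{Fu26}.

The purpose of this paper is to give a simpler proof of the monotone
classification. We state it in the form of~\cite[Theorem~1.1]{Lot26a},
writing $\CC(\R^d)$ for the set of closed convex cones in $\R^d$ and
$v_0,\ldots,v_d$ for the conic intrinsic volumes.

\begin{theorem}\label{thm:main}
For $d\ge2$, the monotone $\SOn d$-invariant valuations on $\CC(\R^d)$
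are exactly the functionals
\begin{equation}\label{eq:main}
  \mu=\sum_{k=0}^d a_kv_k\qquad\text{with}\quad a_0\le a_1\le\cdots\le a_d.
\end{equation}
In particular, all of them are continuous and $\On d$-invariant.
\end{theorem}

The proof also yields the version for valuations that are given only on
pointed cones~\cite[Corollary~1.2]{Lot26a}. It is expressed through the
Grassmann angles $U_j$.

\begin{corollary}\label{cor:pointed}
For $d\ge2$, a functional on the nonzero pointed cones in $\R^d$ is a
monotone $\SOn d$-invariant valuation if and only if it equals
$\sum_{j=0}^{d-1}a_jU_j$ with $a_0\in\R$ and $a_1,\ldots,a_{d-1}\ge0$.
\end{corollary}

To prove Theorem~\ref{thm:main}, we subtract from $\mu$ the combination
of intrinsic volumes that has the same values on subspaces, and show that
the remainder $\eta$ vanishes on polyhedral cones
(Theorem~\ref{thm:vanishing}). By induction, $\eta$ is zero on
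lower-dimensional cones, and it has mean zero on the pyramid over a fixed
base with a random apex. For a full-dimensional cone $C$ and a Gaussian
vector $x$, the part of the cylinder $C+\R x$ outside $C$ is made up of
such pyramids. Hence
\begin{equation}\label{eq:intro-mean}
  \eta(C)=\mathbb E\,\eta(C+\R x).
\end{equation}
Applying~\eqref{eq:intro-mean} $d$ times gives $\eta(C)=\eta(\R^d)=0$.

\subsection{Historical notes and related work}\label{sec:history}

The Euclidean classification can be found in~\cite{Had57}, and the history
of the spherical problems in~\cite[Section~3.3]{Sch22}. An early result
on the sphere is Schneider's characterisation of volume among nonnegative
simple invariant valuations~\cite[Theorem~6.2]{Sch78}.
Knoerr~\cite{Kno26} solved the continuous problem by a reduction to
valuations on Euclidean polytopes. Wang and Wu~\cite{WW26} instead
averaged a signed identity between simplicial cones over one generator,
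and removed the facet terms by induction through a coning transform.

Both earlier proofs of Theorem~\ref{thm:main} rest on this signed
identity. Fu~\cite{Fu26} classifies a suitable class of simple valuations
by means of the coning transform, starting from Cauchy's equation on the
circle, and deduces the general classification in a second stage.
Lotz~\cite{Lot26a} cancels the facet terms by reflections, for which he
first derives $\On d$-invariance from an incentre dissection. He then
classifies valuations on pointed cones, using triangulations and an
extension lemma, and reaches all cones by a computation on orthants. His
later proof of the continuous theorem~\cite{Lot26b}, whose integrability
hypothesis is noted there to follow from monotonicity as well, retains the
incentre dissection and refines the signed identity to a sum over $d!$
orthoschemes.

Our contribution is to replace the signed identity by an ordinary
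dissection of the cylinder, and to conclude by
iterating~\eqref{eq:intro-mean}. The dissection is the conic counterpart
of the familiar decomposition of the sum of a polytope and a segment into
the polytope and prisms over facets. It applies to every full-dimensional
polyhedral cone, so simplicial cones and orientations never appear. The
incentre dissection, Cauchy's equation and the separate classification of
simple valuations are not needed either, and Theorem~\ref{thm:main} is
obtained without passing through pointed cones.

The other ideas come from the papers just cited. Averaging over an apex,
and applying the induction hypothesis to the average, is due to Wang and
Wu. That monotonicity makes this average meaningful was observed by Lotz
and by Fu, who also both conclude by two-sided approximation. Our
induction runs over differences of monotone functions, a simplified form
of the class in~\cite[Section~4]{Fu26}. Subtracting the subspace values at
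the outset and starting from $\On1$ follows~\cite{Lot26b}. No result of
these papers is assumed below. Beyond elementary convexity and measure
theory, we quote only the classical facts on intrinsic volumes stated in
Section~\ref{sec:preliminaries}.

\section{Preliminaries}\label{sec:preliminaries}

Our general reference is~\cite{Sch22}. The letter $V$ denotes a Euclidean
space of positive finite dimension, and $\gamma$ its completed standard
Gaussian measure. We use $\lin$, $\pos$, $\inter$ and $\relint$ for linear
hull, positive hull, interior and relative interior. In $\R^d$, let $L_k$
be the span of the first $k$ coordinate vectors, with $L_0=\{0\}$.

\paragraph{Convex cones.}
All cones are nonempty, closed and convex. The polyhedral cones in $V$,
including $\{0\}$ and $V$, form the set $\PP(V)$. A cone is \emph{pointed}
if it contains no line. Hyperplanes, and boundaries of halfspaces, pass
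through the origin. Convergence of nonzero cones means Hausdorff
convergence of their \emph{links}, that is, of their intersections with
the unit sphere. The zero cone is isolated.

For a hyperplane $H$, a cone $F\in\PP(H)$ and a vector $x\notin H$, the
\emph{pyramid} with base $F$ and apex $x$ is
\[
  x*F:=F+\R_{\ge0}x .
\]
In the decomposition $V=H\oplus\R x$ this is $F\times[0,\infty)$. Thus
$F\mapsto x*F$ preserves unions and intersections, and if $F$ spans $H$,
then $\inter(x*F)=\relint F+\R_{>0}x$.

\paragraph{Valuations.}
A real function $\mu$ on a family of cones is a \emph{valuation} if
\[
  \mu(C\cup D)+\mu(C\cap D)=\mu(C)+\mu(D)
\]
whenever all four sets belong to the family. It is \emph{simple} if it is
zero on cones with empty interior. A real function $\varphi$, which need
not be a valuation, is \emph{monotone} if $\varphi(C)\le\varphi(D)$ for
$C\subseteq D$. A monotone function on $\PP(V)$ is bounded, since its
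values lie between $\varphi(\{0\})$ and $\varphi(V)$.

We put $G(V)=\SOn V$ if $\dim V\ge2$ and $G(V)=\On V$ if $\dim V=1$.
A valuation $\mu$ is called \emph{invariant} if $\mu(gC)=\mu(C)$ for all
$g\in G(V)$ and all $C$.

\paragraph{Intrinsic volumes and Grassmann angles.}
For $C\in\PP(\R^d)$, the number $v_k(C)$ is the probability that the point
of $C$ nearest to a standard Gaussian vector lies in the relative interior
of a $k$-dimensional face. The $v_k$ extend to continuous
$\On d$-invariant valuations on $\CC(\R^d)$, with $\sum_kv_k=1$ and
$v_k(L_j)=\delta_{kj}$; see~\cite[Sections~2.3 and~4.2]{Sch22}.

For $1\le j\le d$, the conic Kubota formula says that
$W_j(C):=v_j(C)+\cdots+v_d(C)$ is the mean normalised solid angle of the
closure of the orthogonal projection of $C$ onto a uniformly random
$j$-dimensional subspace, measured in that subspace
\cite[(2.76), (2.77), (4.70)]{Sch22}. So each $W_j$ is monotone. The
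identity
\begin{equation}\label{eq:tails}
  \sum_{k=0}^da_kv_k=a_0+\sum_{j=1}^d(a_j-a_{j-1})W_j
\end{equation}
then shows that every combination of intrinsic volumes is a difference of
two monotone functions, and is itself monotone if $a_0\le\cdots\le a_d$.

The Grassmann angles $U_j:=v_{j+1}+v_{j+3}+\cdots$, $0\le j\le d-1$, are
needed only for Corollary~\ref{cor:pointed}. They span the same space as
$v_1,\ldots,v_d$. If $C$ is not a subspace and $E$ is a uniformly random
subspace of dimension $d-j$, then Crofton's formula
\cite[Theorem~4.3.5]{Sch22} reads
\begin{equation}\label{eq:crofton}
  U_j(C)=\tfrac12\Prob\{C\cap E\ne\{0\}\}.
\end{equation}

Finally, we record the usual approximation from inside and outside.

\begin{lemma}\label{lem:sandwich}
Each $C\in\CC(\R^d)$ is a limit of polyhedral cones $P_r\subseteq C$ and
also a limit of polyhedral cones $Q_r\supseteq C$.
\end{lemma}

\begin{proof}
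We may assume that $C$ is not polyhedral. Let $P_r=\pos(p_1,\ldots,p_r)$
for a dense sequence $(p_i)$ in the link of $C$. Write $C$ as the
intersection of a sequence of closed halfspaces, and let $Q_r$ be the
intersection of the first $r$. The links of the $P_r$ increase to a dense
subset of the link of $C$, and those of the $Q_r$ decrease to the link of
$C$. By compactness, both sequences converge in the Hausdorff metric.
\end{proof}

\section{Polyhedral valuations}\label{sec:polyhedral}

Three elementary lemmas prepare the induction in
Theorem~\ref{thm:vanishing}.

\subsection{Dissecting a cylinder}

A \emph{dissection} of $P\in\PP(V)$ is a finite family of full-dimensional
polyhedral cones with union $P$ and pairwise disjoint interiors. The first
lemma is standard.

\begin{lemma}\label{lem:additive}
If $P_1,\ldots,P_m$ dissect $P$, then $\eta(P)=\sum_i\eta(P_i)$ for every
simple valuation $\eta$ on $\PP(V)$.
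\end{lemma}

\begin{proof}
By simplicity, $\eta(K)=\eta(K\cap H^+)+\eta(K\cap H^-)$ for the two
closed halfspaces $H^\pm$ bounded by a hyperplane. Cut in turn by all
facet hyperplanes of $P,P_1,\ldots,P_m$, discarding lower-dimensional
pieces. This expresses the value of each of these cones as the sum of the
values of the closed chambers of the arrangement that it contains. Every
chamber in $P$ lies in exactly one $P_i$.
\end{proof}

Let $C\in\PP(V)$ be full-dimensional. For a facet $F$ with outer normal
$u_F$, put $X_F=\{y:\langle u_F,y\rangle>0\}$. If $x\notin\lin F$, exactly
one of $x$ and $-x$ lies in $X_F$, and we call it $x_F$.

\begin{lemma}\label{lem:cylinder}
If $x$ lies in no facet hyperplane of $C$, then $C$ and the pyramids
$x_F*F$ over the facets $F$ of $C$ dissect the cylinder $C+\R x$.
\end{lemma}

\begin{proof}
All these cones are full-dimensional and lie in $C+\R x$. For
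$y\in(C+\R x)\setminus C$, let $z(y)$ be the point of the closed interval
$C\cap(y+\R x)$ nearest to $y$. The segment from $z(y)$ to $y$ leaves $C$
immediately, so some facet $F$ satisfies
$\langle u_F,z(y)\rangle=0<\langle u_F,y\rangle$. Then $z(y)\in F$ and
$y-z(y)\in\R_{>0}x_F$, whence $y\in x_F*F$.

An interior point of $x_F*F$ has the form $y=z+tx_F$ with $z\in\relint F$
and $t>0$. The open ray $z+\R_{>0}x_F$ lies in $X_F$ and so misses $C$.
Therefore $y\notin C$ and $z=z(y)$. Since $z(y)$ lies in the relative
interior of at most one facet, the interiors of the pieces are disjoint.
Figure~\ref{fig:cylinder} shows the planar case.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,font=\small]
  \begin{scope}
    \fill[black!8] (0,0)--(0:2.1) arc (0:180:2.1)--cycle;
    \fill[black!25] (0,0)--(55:2.1) arc (55:115:2.1)--cycle;
    \draw[thick] (55:2.1)--(0,0)--(115:2.1);
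    \draw[<->] (180:2.3) node[left]{$-x$} -- (0:2.3) node[right]{$x$};
    \node at (85:1.4) {$C$};
    \node at (55:2.35) {$F$};
    \node at (115:2.35) {$F'$};
    \node at (23:1.35) {$x*F$};
    \node at (160:1.2) {$(-x)*F'$};
  \end{scope}
  \begin{scope}[xshift=7cm]
    \fill[black!8] (0,0) circle (2.1);
    \fill[black!25] (0,0)--(55:2.1) arc (55:115:2.1)--cycle;
    \draw[thick] (55:2.1)--(0,0)--(115:2.1);
    \draw[->] (0,0)--(280:2.3) node[below]{$-x$};
    \draw[->,dashed] (0,0)--(100:2.3) node[above]{$x$};
    \node at (77:1.4) {$C$};
    \node at (55:2.35) {$F$};
    \node at (117:2.35) {$F'$};
    \node at (-12:1.15) {$(-x)*F$};
    \node at (195:1.1) {$(-x)*F'$};
  \end{scope}
\end{tikzpicture}
\caption{The cylinder over a planar cone $C$ with facets $F,F'$, for
$x\notin C\cup(-C)$ (left) and for $x\in\inter C$ (right).}
\label{fig:cylinder}
\end{figure}

\subsection{Measurability in the apex}

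The next fact appears in~\cite[Lemmas~4.2 and~4.3]{Lot26a} and
in~\cite[Section~3]{Fu26}, where it is deduced from a result of Borwein,
Burke and Lewis~\cite{BBL04}. With Gaussian measure it has a direct proof.

\begin{lemma}\label{lem:measurable}
Let $X$ be an open halfspace with boundary $H$, let $F\in\PP(H)$ span $H$,
and let $\varphi$ be a monotone function on $\PP(V)$. Then
$x\mapsto\varphi(x*F)$ is $\gamma$-measurable on $X$.
\end{lemma}

\begin{proof}
For $t\in\R$, consider $A=\{x\in X:\varphi(x*F)\le t\}$ and the open set
$B=\bigcup_{x\in A}\inter(x*F)$. If $y\in\inter(x*F)$, then $y\in X$ and
$y*F\subseteq x*F$. If $e\in\relint F$, then $x+e\in\inter(x*F)$. Hence
\[
  B\subseteq A\subseteq B-e\qquad\text{for all }e\in\relint F.
\]
As $e\to0$, dominated convergence of the shifted densities gives
$\gamma(B-e)\to\gamma(B)$. So $A\setminus B$ is a null set, and $A$ is
measurable.
\end{proof}

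\subsection{Adding random lines}

\begin{theorem}\label{thm:vanishing}
Let $\eta$ be an invariant valuation on $\PP(V)$ that is a difference of
two monotone functions. If $\eta$ vanishes on all linear subspaces, then
$\eta=0$.
\end{theorem}

\begin{proof}
The closed halfspaces $H^\pm$ bounded by a hyperplane $H$ are exchanged
by an element of $G(V)$, so
\begin{equation}\label{eq:halfspace}
  2\eta(H^\pm)=\eta(V)+\eta(H)=0.
\end{equation}
This settles the case $\dim V=1$. Let $d=\dim V\ge2$, and assume the
theorem in dimension $d-1$.

For any hyperplane $H$, each $g\in G(H)$, extended by the identity on
$H^\perp$, preserves $\eta$. For $d\ge3$ the extension is a rotation. For
$d=2$ it may be a reflection, but a planar cone has an axis of symmetry,
so its mirror images are also rotated copies of it. The induction
hypothesis therefore applies to the restriction of $\eta$ to each
$\PP(H)$, and shows that $\eta$ is simple.

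Next, for an open halfspace $X$ with boundary $H$, we claim that
\begin{equation}\label{eq:pyramids}
  \eta_X(F):=\int_X\eta(x*F)\dd\gamma(x)=0\qquad\text{for all }F\in\PP(H).
\end{equation}
The integrand is bounded. It is measurable by Lemma~\ref{lem:measurable}
if $F$ spans $H$, and is zero by simplicity otherwise. We check that the
induction hypothesis applies to $\eta_X$.
\begin{itemize}
\item It is a valuation, because $F\mapsto x*F$ preserves unions and
  intersections.
\item It is invariant, because each $g\in G(H)$ preserves $\eta$, $X$ and
  $\gamma$, and $g(x*F)=gx*gF$.
\item It vanishes on proper subspaces of $H$ by simplicity, and on $H$
  by~\eqref{eq:halfspace}.
\item Write $\eta=\varphi-\psi$ with $\varphi,\psi$ monotone and, after
  adding a constant to both, nonnegative. Define $\varphi_X(F)$ and
  $\psi_X(F)$ by the corresponding integrals if $F$ spans $H$, and as zero
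  otherwise. Both are monotone, and $\eta_X=\varphi_X-\psi_X$.
\end{itemize}
This proves~\eqref{eq:pyramids}.

Now let $C\in\PP(V)$ be full-dimensional. By Lemmas~\ref{lem:additive}
and~\ref{lem:cylinder},
\[
  \eta(C+\R x)=\eta(C)+\sum_{F\text{ facet of }C}\eta(x_F*F)
\]
for almost every $x\in V$. Since $\gamma$ is symmetric, the term indexed
by $F$ has integral $2\eta_{X_F}(F)=0$. Thus
\[
  \eta(C)=\int_V\eta(C+\R x)\dd\gamma(x).
\]
The cone $C+\R x$ is again polyhedral and full-dimensional, so we can
repeat this to obtain the iterated integral
\[
  \eta(C)=\int_V\cdots\int_V\eta(C+\R x_1+\cdots+\R x_d)
     \dd\gamma(x_d)\cdots\dd\gamma(x_1).
\]
In the integration over $x_i$, discard the null set
$\lin(x_1,\ldots,x_{i-1})$. Then $x_1,\ldots,x_d$ span $V$, and the
integrand is $\eta(V)=0$.
\end{proof}

\section{Classification on all cones}\label{sec:all-cones}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
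Each functional~\eqref{eq:main} is a continuous $\On d$-invariant
valuation, and is monotone by~\eqref{eq:tails}.

Conversely, let $\mu$ be a monotone $\SOn d$-invariant valuation. The
numbers $a_k=\mu(L_k)$ are nondecreasing, so $\nu=\sum_ka_kv_k$ is of the
form~\eqref{eq:main}. By invariance and $v_k(L_j)=\delta_{kj}$, the
valuations $\mu$ and $\nu$ agree on all subspaces.
Theorem~\ref{thm:vanishing}, applied to $\mu-\nu$, shows that they agree
on $\PP(\R^d)$. For an arbitrary cone $C$ and the approximations of
Lemma~\ref{lem:sandwich}, we get
\begin{equation}\label{eq:squeeze}
  \nu(P_r)=\mu(P_r)\le\mu(C)\le\mu(Q_r)=\nu(Q_r).
\end{equation}
Since $\nu$ is continuous, letting $r\to\infty$ gives $\mu(C)=\nu(C)$.
\end{proof}

\section{Monotone valuations on pointed cones}\label{sec:pointed}

The extension of a monotone valuation from pointed cones to all cones need
not be monotone. It is, however, a difference of monotone functions, which
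is enough for Theorem~\ref{thm:vanishing}. Existence and uniqueness of the
extension are also proved in~\cite{WW26}, and the test for the signs of
the coefficients is that of~\cite[Proposition~4.5]{Lot26a}.

\begin{proof}[Proof of Corollary~\ref{cor:pointed}]
By~\eqref{eq:crofton}, on nonzero pointed cones every $U_j$ is monotone
and $U_0=1/2$. So the stated combinations have the required properties.

Conversely, let $\mu$ be a monotone invariant valuation on the nonzero
pointed cones. Subtracting a multiple of $U_0$, we may assume that it is
zero on rays. With $\mu(\{0\}):=0$ it remains monotone. It also remains a
valuation, because a nonzero pointed cone has a connected link, and so is
not the union of two nonzero cones that meet only in the origin.

For $s\in\{-1,0,1\}^d$, let $O_s=\prod_{i=1}^d\R_{\ge0}s_i$, and let
$n(s)$ be the number of zero entries of $s$. If $\lambda$ is a valuation
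on the pointed cones or on all cones, and $C$ is in its domain, cutting by
the coordinate hyperplanes one after another gives
\begin{equation}\label{eq:orthants}
  \lambda(C)=\sum_s(-1)^{n(s)}\lambda(C\cap O_s).
\end{equation}
For $\lambda=\mu$, the right-hand side makes sense for every
$C\in\CC(\R^d)$; call it $\bar\mu(C)$. Each map $C\mapsto\mu(C\cap O_s)$
is a monotone valuation, so $\bar\mu$ is a valuation and a difference of
two monotone functions. By~\eqref{eq:orthants}, it extends $\mu$ and is the
only valuation on $\CC(\R^d)$ that does so. It is therefore invariant.

Apply Theorem~\ref{thm:vanishing} to $\bar\mu-\nu$, where
$\nu=\sum_k\bar\mu(L_k)v_k$. It gives $\mu=\nu$ on pointed polyhedral
cones. If $C$ is pointed, its link is a compact subset of an open
hemisphere, so the cones $Q_r$ of Lemma~\ref{lem:sandwich} are pointed for
large $r$. Hence~\eqref{eq:squeeze} gives $\mu(C)=\nu(C)$. As
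$\bar\mu(L_0)=0$, we can write $\nu=\sum_{j=0}^{d-1}a_jU_j$.

It remains to find the signs. For $1\le m\le d$ and $0\le\eps<1$, put
\[
  K_{m,\eps}=\{x\in L_m:x_1\ge\eps\|x\|\}.
\]
For $\eps>0$ these cones are nonzero and pointed, they increase with $m$,
and they converge to the halfspace $K_{m,0}$ of $L_m$ as $\eps\to0$.
By~\eqref{eq:crofton}, $U_j(K_{m,0})$ is $1/2$ for $j<m$ and is zero
otherwise. Continuity of $\nu$ and monotonicity of $\mu$ now give, for
$1\le j\le d-1$,
\[
  \frac{a_j}{2}=\nu(K_{j+1,0})-\nu(K_{j,0})
  =\lim_{\eps\to0^+}\bigl(\mu(K_{j+1,\eps})-\mu(K_{j,\eps})\bigr)\ge0.
  \qedhere
\]
\end{proof}

\end{document}
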